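\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\title{Serre curves and the simple prime factors of the discriminant.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jones's theorem that Serre curves have density one
among elliptic curves over $\Q$ ordered by height. Using the Tate curve, we show
that $E$ is a Serre curve whenever the primes which divide its discriminant
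exactly once have a large enough product. The remaining curves are counted with
the divisor bound. We also give a separate short proof of Jones's mean-square
Chebotarev estimate for division fields.
\end{abstract}

\section{Introduction.}

The torsion points of an elliptic curve $E/\Q$ carry an action of
$G_\Q=\Gal(\overline{\Q}/\Q)$, which a choice of basis turns into a continuous
homomorphism
\[
\phi_E : G_\Q \longrightarrow GL_2(\Zh)=\prod_\ell GL_2(\Z_\ell).
\]
Its determinant is the cyclotomic character, and so maps onto $\Zh^*$.
Nevertheless $\phi_E$ is never surjective. The square root of the discriminant
lies both in $\Q(E[2])$ and in a cyclotomic field, and Serre
\cite[Proposition 22]{serre} observed that this confines the image to a subgroup
$H_E$ of index two.

\begin{definition}
$E$ is a \emph{Serre curve} if $\phi_E(G_\Q)=H_E$, or equivalently if
$\phi_E(G_\Q)$ has index at most two in $GL_2(\Zh)$.
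\end{definition}

Each $E$ has a unique model
\[
E_{r,s} : y^2=x^3+rx+s \qquad (r,s\in\Z)
\]
for which no prime $p$ satisfies both $p^4\mid r$ and $p^6\mid s$. Put
$H(E)=\max(|r|^3,s^2)$, and let $C(X)$ be the set of curves with $H(E)\le X^6$.
Then $|C(X)|\sim 4X^5/\zeta(10)$ (see \cite{brumer}); we need only that
\begin{equation}\label{size}
|C(X)|\gg X^5 \qquad (X\ge1).
\end{equation}

Duke \cite{duke} proved that for almost all $E\in C(X)$ the representation is
surjective modulo every prime, and Grant \cite{grant} counted the exceptions
asymptotically with the help of Mazur's theorems. Jones \cite{jones} then proved
that almost every $E$ is a Serre curve. He combines Duke's theorem, a
mean-square Chebotarev estimate obtained from the large sieve, and an analysis of
the levels at which surjectivity can first fail. The argument leaves
$O(X^4\log^BX)$ exceptions, with an ineffective constant.

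Zywina gave an effective proof \cite{zywina1}, and later a proof for general
families by a quantitative form of Hilbert's irreducibility theorem
\cite{zywina2}; see also \cite{lstx}. Both of Zywina's proofs run a sieve for
each prime $\ell$, and both use the theorem of Masser and W\"ustholz to limit the
range of $\ell$. An asymptotic formula for the number of non-Serre curves is the
subject of Radhakrishnan's thesis \cite{radhakrishnan}.

The present paper works with inertia at the bad primes in place of Frobenius at
the good ones, and this treats all levels at once. The proof of the density
theorem uses standard properties of the Tate curve, minimal models and period
lattices, together with the divisor bound. It needs no sieve inequality, no
equidistribution or irreducibility theorem, and no classification of subgroups.
Nor does it use the theorems of Duke, Mazur or Masser--W\"ustholz, or Serre's
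open image theorem.

\section{Acknowledgment of sources.}

The use of a transvection from the Tate curve, together with irreducibility, to
generate $SL_2$ is due to Serre \cite[Chapter IV]{serre2}, \cite[\S5]{serre}.
Proposition \ref{criterion} is an adelic form of that argument. Simple prime
factors of discriminants serve a similar purpose in Hall's paper \cite{hall} and
Kowalski's appendix to it. Proposition \ref{isogeny} plays the growth of Tate
parameters under an isogeny against the near invariance of the height. This idea
appears, in terms of the Faltings height, in Mochizuki \cite[\S3]{mochizuki}. In
section \ref{meansquare}, the count on twisted modular curves follows Howe
\cite{howe} (see also Castryck and Hubrechts \cite{ch}), the variance argument is
Tur\'an's, and the Fej\'er weight is familiar from proofs of the large sieve.

\section{Statement of Results.}

Implied constants are absolute, apart from a dependence on $\epsilon>0$ wherever
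$\epsilon$ appears. Our main goal is Theorem 4 of \cite{jones}, which we obtain
with a smaller error term than the original proof gives.

\begin{theorem}\label{main}
All but $O(X^{19/5+\epsilon})$ of the curves in $C(X)$ are Serre curves. In
particular,
\[
\lim_{X\to\infty}
\frac{|\{E\in C(X) : E \text{ is a Serre curve}\}|}{|C(X)|}=1.
\]
\end{theorem}

The proof is built around one quantity. For $E=E_{r,s}$ write
\[
F(r,s)=4r^3+27s^2, \qquad
D(E)=\prod_{\substack{p\ge5\\ v_p(F(r,s))=1}}p .
\]

\begin{proposition}\label{criterion}
If $D(E)>1$ and $E$ has no rational isogeny of prime degree, then $E$ is a Serre
curve.
\end{proposition}

\begin{proposition}\label{isogeny}
There is an absolute constant $c\ge1$ such that $D(E)\le c\,H(E)^{1/\ell}$
whenever $E$ has a rational isogeny of prime degree $\ell$.
\end{proposition}

Together these show that
\begin{equation}\label{test}
D(E)>c\,H(E)^{1/2}\quad\Longrightarrow\quad E\text{ is a Serre curve},
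\end{equation}
and it remains only to see that $D(E)$ is seldom small.

The other theorem of \cite{jones} is the mean-square estimate. It plays no part
in our proof of Theorem \ref{main}, but it too has a short proof. Let $N\ge1$,
let $\cC\subset GL_2(\Z/N\Z)$ be a conjugacy class of determinant $d$, and put
\[
\delta=\frac{|\cC|\varphi(N)}{|GL_2(\Z/N\Z)|}=\frac{|\cC|}{|SL_2(\Z/N\Z)|}\le 1 .
\]
Among the primes $p\le X$, let $\pi(X;N,d)$ count those congruent to $d$ modulo
$N$, and let $\pi_E(X;N,\cC)$ count those which are unramified in $\Q(E[N])$ with
Frobenius in $\cC$.

\begin{theorem}\label{chebotarev}
For all $X\ge1$,
\[
\frac1{|C(X)|}\sum_{E\in C(X)}
\bigl(\pi_E(X;N,\cC)-\delta\,\pi(X;N,d)\bigr)^2\ll|\cC|^2X .
\]
\end{theorem}

Since $|\cC|\le N^3$, this contains the bound $N^8X$ of \cite[Theorem 2]{jones}.
No novelty is claimed for the dependence on $\cC$.

Sections \ref{recognize} and \ref{isogenies} prove the two propositions, and
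section \ref{count} completes the proof of Theorem \ref{main}. Section
\ref{meansquare}, which is independent of these, proves Theorem \ref{chebotarev}.

\section{Recognizing a Serre curve from one bad prime.}\label{recognize}

We regard each factor $GL_2(\Z_\ell)$ as a normal subgroup of $GL_2(\Zh)$. Let
\[
u=\mat1101\in GL_2(\Zh),
\]
and let $u_\ell$ be the element which agrees with $u$ at $\ell$ and is the
identity at all other primes.

\subsection{The action of inertia.}

Let $p\mid D(E)$. Then $p\nmid r$, since otherwise $p\mid s$ and
$p^2\mid F(r,s)$. Thus $E$ has multiplicative reduction at $p$, and
$j(E)=6912r^3/F(r,s)$ has valuation $-1$. Let $K$ be the maximal unramified
extension of $\Q_p$, and view $I=\Gal(\overline K/K)$ as an inertia subgroup of
$G_\Q$. By Tate's theorem \cite[V.3, V.5]{silverman}, $E$ is isomorphic over $K$
to a Tate curve $E_q$, so that there is an isomorphism of $I$-modules
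\[
E(\overline K)\simeq \overline K^*/q^{\Z},\qquad v_p(q)=-v_p(j(E))=1 .
\]
Choose compatible systems of primitive $n$th roots of unity $\zeta_n$ and of
$n$th roots $q_n$ of $q$. We take $(\zeta_n,q_n)$ as our basis of $E[n]$. For
$\sigma\in I$ we then have
\[
\phi_E(\sigma)=\mat{\chi(\sigma)}{\kappa(\sigma)}01,
\quad\text{where}\quad
\sigma\zeta_n=\zeta_n^{\chi(\sigma)},\quad
\sigma q_n=\zeta_n^{\kappa(\sigma)}q_n .
\]
As $K$ contains the roots of unity of order prime to $p$, the component of
$\chi(\sigma)$ at each $\ell\ne p$ is $1$.

\begin{lemma}\label{inertia}
The group $\phi_E(I)$ contains an element which agrees with $u$ at every
$\ell\neq p$. It also contains $u_p$.
\end{lemma}

\begin{proof}
Each polynomial $x^n-q$ is Eisenstein over $K$. Hence the compatible assignments
$q_n\mapsto\zeta_nq_n$ extend to some $\sigma\in I$. It has $\kappa(\sigma)=1$,
which proves the first assertion.

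The fields $K(q_{p^k})$ have $p$-power degree over $K$, while $\zeta_p$ has
degree $p-1>1$. So some $\tau\in I$ fixes every $q_{p^k}$ and moves $\zeta_p$.
The components at $p$ of $\phi_E(\sigma)$, $\phi_E(\tau)$ and
$\phi_E(\tau\sigma\tau^{-1}\sigma^{-1})$ have the form
\[
\mat a101,\qquad \mat b001,\qquad \mat1{b-1}01,
\]
with $b-1\in\Z_p^*$. At every other prime the commutator is trivial, because
upper unitriangular matrices commute. The closed subgroup which it generates
therefore contains $u_p$.
\end{proof}

\subsection{The full image.}

\begin{lemma}\label{generate}
Let $G\subseteq GL_2(\Zh)$ be a closed subgroup which contains $u_\ell$ and
stabilizes no line in $\F_\ell^2$. Then $G\supseteq SL_2(\Z_\ell)$.
\end{lemma}

\begin{proof}
Let $e$ be the first basis vector of $\Z_\ell^2$. By hypothesis there is $g\in G$
for which $e$ and $ge$ are independent modulo $\ell$, and so form a basis of
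$\Z_\ell^2$. The closed group $U$ generated by $u_\ell$ is the stabilizer of $e$
in $SL_2(\Z_\ell)$, and $gUg^{-1}$ is the stabilizer of $ge$. In the basis
$(e,ge)$ these are the upper and lower unitriangular groups. By row reduction
they generate $SL_2(\Z_\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Fix $p\mid D(E)$, use the basis above, and put $G=\phi_E(G_\Q)$. The absence of
isogenies means that $G$ stabilizes no line in $\F_\ell^2$, for any $\ell$.
Lemmas \ref{inertia} and \ref{generate} give
\[
SL_2(\Z_p)\subseteq G .
\]
By Lemma \ref{inertia}, the closed group $G\cdot GL_2(\Z_p)$ contains $u$. Hence
it contains all upper unitriangular matrices over $\Zh$, and in particular every
$u_\ell$. By Lemma \ref{generate} it contains every $SL_2(\Z_\ell)$, and
therefore $SL_2(\Zh)$. Since $\det G=\Zh^*$, we get
\[
G\cdot GL_2(\Z_p)=GL_2(\Zh).
\]

Given $x,y\in GL_2(\Zh)$, we can thus find $g,h\in G$ which agree with $x,y$ away
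from $p$. The commutators $[x,y]$ and $[g,h]$ differ by an element of
$SL_2(\Z_p)$, so $[x,y]\in G$. Hence $G$ is normal and $A=GL_2(\Zh)/G$ is
abelian.

Because $\det G=\Zh^*$, the group $SL_2(\Zh)$ maps onto $A$. It is topologically
generated by $u$ and the transpose of $u$. In $GL_2(\Z)$, the matrix $u$ is
conjugate both to its transpose and to its inverse. So $A$ is generated by one
element whose square is trivial, and $|A|\le2$.
\end{proof}

\section{Which curves can have a rational isogeny?}\label{isogenies}

An isogeny of degree $\ell$ raises each simple prime factor of the discriminant
to the $\ell$th power, but it changes the period lattice very little. To make the
second statement precise, let $\lambda(L)$ be the length of a shortest nonzero
vector in a lattice $L\subset\mathbb C$. Then
\begin{equation}\label{lattice}
\max\bigl(|g_2(L)|^3,|g_3(L)|^2\bigr)\asymp\lambda(L)^{-12}.
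\end{equation}
Indeed, both sides scale in the same way, so we may take $L=\Z+\Z z$ with $z$ in
the standard fundamental domain, where $\lambda(L)=1$. On that domain $g_2$ and
$g_3$ are continuous, have no common zero, and tend to finite nonzero limits as
$z\to i\infty$.

\begin{proof}[Proof of Proposition \ref{isogeny}]
Let $\psi:E\to E'$ be a rational isogeny of degree $\ell$, and let $\Delta'$ be
the minimal discriminant of $E'$.

Suppose that $p\mid D(E)$. By Lemma \ref{inertia}, whether or not $p=\ell$, some
element of inertia at $p$ acts as $u$ on the basis $(\zeta_\ell,q_\ell)$ of
$E[\ell]$. The only line which it stabilizes is $\langle\zeta_\ell\rangle$, so
this line is $\ker\psi$. The map $z\mapsto z^\ell$ identifies
$E_q/\langle\zeta_\ell\rangle$ with $E_{q^\ell}$. Hence $v_p(j(E'))=-\ell$. As
$j(E')\Delta'$ is an integer, we conclude that
\begin{equation}\label{divides}
D(E)^\ell \mid \Delta' .
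\end{equation}

Let $\omega,\omega'$ be the invariant differentials of global minimal models of
$E,E'$, and let $\Lambda,\Lambda'$ be their period lattices. The isogeny $\psi$
and its dual extend to the N\'eron models, so $\psi^*\omega'=a\omega$ and
$\hat\psi^*\omega=b\omega'$ with $a,b\in\Z$. Here $ab=\ell$, because
$\hat\psi\psi=[\ell]$. It follows that
$\ell\Lambda'\subseteq b\Lambda'\subseteq\Lambda$, whence
$\lambda(\Lambda)\le\ell\,\lambda(\Lambda')$.

The integral model $E_{r,s}$ differs from a minimal model by a nonzero integer
scaling factor $t$, so $g_2(\Lambda)=-4r/t^4$ and $g_3(\Lambda)=-4s/t^6$. Using
\eqref{divides}, and then \eqref{lattice} twice, we find that
\[
D(E)^\ell\le|\Delta'|=|g_2(\Lambda')^3-27g_3(\Lambda')^2|
\ll\lambda(\Lambda')^{-12}\le\ell^{12}\lambda(\Lambda)^{-12}\ll\ell^{12}H(E).
\]
Now take $\ell$th roots, noting that $\ell^{12/\ell}$ is bounded.
\end{proof}

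\section{Serre curves have density one.}\label{count}

\begin{lemma}\label{small}
For $X,Y\ge1$, the number of $E\in C(X)$ with $D(E)\le Y$ is
\[
\ll X^3Y^{1/2}+X^{7/2+\epsilon}Y^{1/4}.
\]
\end{lemma}

\begin{proof}
For such a curve we have $0<|F(r,s)|\le31X^6$ and $F(r,s)=\pm na^2b^3$. Here
$n\le6Y$ is the product of the primes dividing $F(r,s)$ exactly once, and $a,b$
are positive integers. Let $\cM$ be the set of all integers of this size and
shape. Counting the choices of $a$ gives
\[
|\cM|\ll\sum_{n\le6Y}\sum_{b\ge1}\frac{X^3}{n^{1/2}b^{3/2}}\ll X^3Y^{1/2}.
\]

Let $R(m)$ be the number of integer solutions of $F(r,s)=m$ with $|r|\le X^2$ and
$s\ge0$. Two distinct solutions for the same $m$ have $r\ne r'$ and
\[
27(s-s')(s+s')=4(r'^3-r^3)\neq0 .
\]
There are $O(X^4)$ pairs $(r,r')$. For each of them, $(s,s')$ is determined by
the divisor $s-s'$ of the right side, for which there are $O(X^\epsilon)$
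choices. Hence $\sum_mR(m)(R(m)-1)\ll X^{4+\epsilon}$. Every integer $R\ge0$
satisfies $R\le1+\sqrt{R(R-1)}$, so the Cauchy--Schwarz inequality gives
\[
\sum_{m\in\cM}R(m)\ll|\cM|+|\cM|^{1/2}X^{2+\epsilon}.
\]
The number of curves in question is at most twice this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{test}, a curve in $C(X)$ which is not a Serre curve has
$D(E)\le cX^3$. By Lemma \ref{small} there are $O(X^{9/2})$ such curves. In view
of \eqref{size}, this already proves the limit.

For the sharper bound we count isogenies of degree $2$ and $3$ directly. The
kernel of such an isogeny supplies a rational root $x$ of
\[
x^3+rx+s\qquad\text{or}\qquad 3x^4+6rx^2+12sx-r^2 .
\]
In either case $3x\in\Z$, and $|x|\ll X$ because $|r|\le X^2$ and $|s|\le X^3$.
If $r\ne0$, the equation determines $s$ from $(x,r)$. There are $O(X^3)$ pairs
$(x,r)$ and $O(X^3)$ curves with $r=0$, so these isogenies account for $O(X^3)$
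curves.

By Proposition \ref{criterion}, any other non-Serre curve has $D(E)=1$ or has a
rational isogeny of prime degree $\ell\ge5$. By Proposition \ref{isogeny} it
satisfies $D(E)\le cX^{6/5}$. Lemma \ref{small} bounds the number of these by
$O(X^{19/5+\epsilon})$.
\end{proof}

\section{The mean-square Chebotarev estimate.}\label{meansquare}

We turn to Theorem \ref{chebotarev}. Let $\cP$ be the set of primes
$5\le p\le X$ with $p\equiv d \bmod N$. For $p\in\cP$, let $\Omega(p)$ consist of
the pairs $(r,s)\in\F_p^2$ for which $F(r,s)\ne0$ and Frobenius acts on
$E_{r,s}[N]$ by a matrix in $\cC$. Put $\delta_p=|\Omega(p)|/p^2$.

\subsection{The density of $\Omega(p)$.}

We use two classical facts. The first is Igusa's theorem on modular curves (see
\cite[Chapters 4 and 10]{km}). Let $M\ge3$ be prime to $p$, and fix a primitive
$M$th root of unity $\zeta\in\overline\F_p$. Consider pairs $(E,\beta)$, where
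$\beta$ is a basis of $E[M]$ with Weil pairing $\zeta$. They have no nontrivial
automorphisms, and their fine moduli space $Y(M)$ over $\overline\F_p$ is a
smooth connected curve. Its genus and number of cusps are the same as over
$\mathbb C$, so both are $O(M^3)$. The second fact is Weil's bound: a smooth,
projective, geometrically connected curve of genus $\gamma$ over $\F_p$ has
within $2\gamma\sqrt p$ of $p+1$ rational points.

\begin{lemma}\label{local}
For $p\in\cP$ we have $\delta_p=\delta+O(|\cC|p^{-1/2})$.
\end{lemma}

\begin{proof}
Put $M=4N$ and $S=SL_2(\Z/M\Z)$. Let $\cC'$ be the set of matrices modulo $M$
which have determinant $p$ and reduce into $\cC$. Since $S$ maps onto
$SL_2(\Z/N\Z)$, we have $|\cC'|=\delta|S|$.

For $g\in\cC'$, let Frobenius act on $(\Z/M\Z)^2$ by $g$. As $\det g=p$, the
pairing $\zeta^{\det(v,w)}$ is Galois equivariant. Elliptic curves with a
pairing-preserving isomorphism from this module to their $M$-torsion are
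therefore classified by a form $Y_g$ of $Y(M)$ over $\F_p$. Its rational points
are the $\F_p$-isomorphism classes of pairs $(E,\beta)$ in which $E$ is defined
over $\F_p$ and Frobenius has matrix $g$ in the basis $\beta$. The two facts give
\[
|Y_g(\F_p)|=p+O(N^3p^{1/2}).
\]

Since $p\ge5$, a pair $(r,s)\in\F_p^2$ with $F(r,s)\ne0$ amounts to an
isomorphism class of pairs $(E,\omega)$ over $\F_p$, where $\omega=dx/2y$ is a
nonzero invariant differential. These pairs also have no nontrivial
automorphisms. Now count the classes of triples $(E,\omega,\beta)$ with Frobenius
matrix in $\cC'$ in two ways. Each $(E,\omega)$ in $\Omega(p)$ admits $|S|$ bases
$\beta$, and each $(E,\beta)$ admits $p-1$ differentials. Thus
\[
|\Omega(p)|\,|S|=(p-1)\sum_{g\in\cC'}|Y_g(\F_p)|
=\delta|S|\bigl(p^2+O(N^3p^{3/2})\bigr).
\]
Finally $\delta N^3\ll|\cC|$, because
$|SL_2(\Z/N\Z)|=N^3\prod_{\ell\mid N}(1-\ell^{-2})\gg N^3$.
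\end{proof}

\subsection{Pairwise independence.}

The function
\[
w_T(x)=\frac1T\left(\frac{\sin(\pi x/T)}{\pi x/T}\right)^2
\]
has Fourier transform $\max(0,1-T|\xi|)$. By Poisson summation,
\[
\sum_{n\equiv a \bmod m}w_T(n)=\frac1m\qquad(1\le m\le T,\ a\in\Z).
\]
So for $T\ge1$ it defines a probability measure on $\Z$ which is exactly uniform
modulo every $m\le T$. Moreover $w_T(n)\gg1/T$ for $|n|\le T/2$.

\begin{proof}[Proof of Theorem \ref{chebotarev}]
Choose integers $r$ and $s$ independently according to $w_{2X^2}$ and
$w_{2X^3}$. The pair $(r,s)$ is uniform modulo every $m\le X^2$. By the Chinese
remainder theorem, the events $(r,s)\bmod p\in\Omega(p)$, for $p\in\cP$, are
pairwise independent, with probabilities $\delta_p$. The number $Z(r,s)$ of these
events which occur has mean $\mu=\sum\delta_p$ and variance
$\sum\delta_p(1-\delta_p)\le X$. Every pair with $|r|\le X^2$ and $|s|\le X^3$
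has probability $\gg X^{-5}$, so \eqref{size} gives
\begin{equation}\label{variance}
\frac1{|C(X)|}\sum_{E_{r,s}\in C(X)}(Z(r,s)-\mu)^2\ll X .
\end{equation}

Let $E=E_{r,s}\in C(X)$, and let $p\le X$ be a prime not dividing $6F(r,s)$. If
$p\mid N$, then $p\notin\cP$ and $p$ ramifies in
$\Q(\zeta_N)\subseteq\Q(E[N])$. If $p\nmid N$, then $p$ is unramified, and its
Frobenius acts on $E[N]$ as on the reduced curve, with determinant $p$. In both
cases $p$ contributes equally to $Z(r,s)$ and to $\pi_E(X;N,\cC)$. Only
$O(\log 2X)$ primes divide $6F(r,s)$, so
\[
Z(r,s)=\pi_E(X;N,\cC)+O(\log2X).
\]
On the other hand, summing Lemma \ref{local} over $\cP$ gives
\[
\mu=\delta\,\pi(X;N,d)+O(|\cC|X^{1/2}).
\]
Substituting both into \eqref{variance} proves the theorem.
\end{proof}

\end{document}
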